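# Counting and classifying the t.d.l.c. completions of Thompson's $V$ and of topological full groups of shifts of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be the topological full group of a one-sided irreducible shift of finite type, for instance Thompson's group $V$. For each finite set of primes $P$, Lederle constructed a totally disconnected locally compact (t.d.l.c.) completion of $\Gamma$ with local prime content $P$. We show that for each non-empty $P$ there are $2^{\aleph_0}$ second countable such completions, pairwise not locally isomorphic, and $2^{\aleph_0}$ commensurability classes of commensurated subgroups. We then describe all completions modulo their locally elliptic radical: they form a countable family of groups of tree almost automorphisms. In particular, $V$ has exactly $\aleph_0$ topologically simple completions.

## 1. Introduction

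Throughout, $\Gamma$ is the topological full group of the groupoid of a one-sided irreducible shift of finite type, reduced to a non-empty clopen set [Ma]. This class contains all the Higman–Thompson groups $V_{d,k}$.

A *completion* of $\Gamma$ is a t.d.l.c. group containing $\Gamma$ as a dense subgroup. Requiring injectivity loses little, since every proper quotient of $\Gamma$ is abelian. Two completions are *equivalent* if some isomorphism of topological groups between them is the identity on $\Gamma$. They are *locally isomorphic* if they have isomorphic open subgroups.

The *local prime content* of a t.d.l.c. group is the set of primes $p$ such that every compact open subgroup has an open subgroup of index divisible by $p$. For a commensurability class of subgroups of $\Gamma$, it is the set of $p$ such that every member has a subgroup of finite index divisible by $p$.

### Previous results

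Caprace and De Medts [CDM] embedded the groups $V_{d,k}$ densely in groups of tree almost automorphisms. Le Boudec and Wesolek [LBW] proved that proper commensurated subgroups of $V$ are locally finite. They asked whether $V$ has more than three commensurability classes of commensurated subgroups, and more than one non-discrete completion.

The best existence result I know of is due to Lederle [Le]: *for every finite set of primes $P$, the group $\Gamma$ has a completion with local prime content $P$.* Her completions are groups of tree almost automorphisms with open simple commutator subgroup. They give countably many local isomorphism classes and countably many commensurability classes. In the introduction to the arXiv version she asks three questions.

1. Does $V$ have other commensurability classes of commensurated subgroups?
2. Does $V$ have other completions, especially ones that are not groups of tree almost automorphisms?
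3. Must completions be topologically, or even abstractly, simple?

Later, Caprace and Le Boudec [CLB] showed that the Cantor action of a finitely generated alternating full group extends to its Schlichting completions. Garrido and Reid [GR] developed a general theory of locally compact piecewise full groups, including simplicity theorems. Recently, compactly generated simple t.d.l.c. groups were shown to have uncountably many local isomorphism types [Un].

### New results

**Theorem A.** *Let $P$ be a non-empty finite set of primes.*

1. *The second countable completions of $\Gamma$ with local prime content $P$ fall into exactly $2^{\aleph_0}$ local isomorphism classes. Without second countability, the number is exactly $2^{2^{\aleph_0}}$.*
2. *$\Gamma$ has exactly $2^{\aleph_0}$ commensurability classes of commensurated subgroups with local prime content $P$.*

In §2 we define *pattern groups*. They are groups of almost automorphisms of locally finite trees, specified by finitely many finite groups of tree automorphisms of bounded depth. Lederle's groups are the case of depth one.

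A locally compact group is *locally elliptic* if every compact subset lies in a compact subgroup. Let $\operatorname{Rad}(H)$ denote the largest closed normal locally elliptic subgroup of $H$.

**Theorem B.**

1. *For every completion $H$ of $\Gamma$, the quotient $H/\operatorname{Rad}(H)$ is a completion equivalent to a pattern group.*
2. *Every non-trivial normal subgroup of a pattern group is open and contains the commutator subgroup. Pattern groups have trivial radical.*
3. *Up to equivalence, $\Gamma$ has exactly $\aleph_0$ pattern groups.*
4. *Every completion of $\Gamma$ has finite local prime content.*

Part 4 shows that the finiteness of $P$ in Lederle's theorem and in Theorem A(1) is necessary.

**Corollary C.** *Suppose $\Gamma$ is simple, for example $\Gamma=V$. Then its topologically simple completions are exactly its pattern groups. There are $\aleph_0$ of them, and each is an abstractly simple group of almost automorphisms of a locally finite tree.*

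Theorem A(2) answers Lederle's first question. The completions built for Theorem A(1) have non-trivial compact abelian normal subgroups, so they are not simple and are not among her groups. Theorem B shows that the radical is the only obstruction to being a pattern group. Example 8.2 shows that depth one does not suffice even for simple completions of $V$. We do not classify the possible radicals.

## 2. Preliminaries

### Models

A *model* consists of a finite strongly connected directed graph $E$ that is not a cycle, together with a list of vertices $v_1,\dots,v_r$, repetitions allowed. Let $T_v$ be the tree of finite paths starting at $v$, and let $X_v$ be its boundary. Put
$$T=\bigsqcup_i T_{v_i},\qquad X=\bigsqcup_i X_{v_i}.$$

Vertices of $T$ are called *words*. A word or path $a$ has a *level* $|a|$, which is its length, and a *type* $\tau(a)$, which is its endpoint. It defines the *cylinder* $C_a=aX_{\tau(a)}$. Words of level $0$ are *roots*. A *cut* is a finite set of words whose cylinders partition $X$.

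For words $a,b$ of the same type, the *prefix replacement* $a\to b$ is the map $ax\mapsto bx$. The group of the model consists of the homeomorphisms of $X$ that are piecewise prefix replacements. These groups are exactly the groups $\Gamma$ of §1; see [Le, §3]. A *model for $\Gamma$* is a model whose group is identified with $\Gamma$. We write $\Gamma[v]$ for the analogous group on $X_v$. Replacing the roots by a cut, we always assume $r\ge3$, so that two cylinders never cover $X$.

A cut $\mathcal P$ is *adapted* to $\gamma\in\Gamma$ if $\gamma$ is a prefix replacement $a\to\gamma a$ on $C_a$ for each $a\in\mathcal P$. Then $\gamma\mathcal P$ is a cut, and we put $\gamma(aq)=(\gamma a)q$.

Fix a compatible metric on $X$, and give $\operatorname{Homeo}(X)$ its Polish topology of uniform convergence. For a subgroup $L$, let $L(n)$ consist of the elements preserving every cylinder of level $n$. These subgroups form a base of identity neighbourhoods in $L$. Compact subgroups have finite orbits on clopen sets.

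For $A$ clopen, $L_A$ is the subgroup of $L$ acting trivially outside $A$. If $uA=A$, then $u_A$ equals $u$ on $A$ and the identity elsewhere. For $h\in\operatorname{Homeo}(X_{\tau(a)})$, let $a*h$ be the map $ax\mapsto ah(x)$, extended by the identity. If $uC_a=C_a$, define $u|_a$ by $u_{C_a}=a*(u|_a)$. We use the same notation on the spaces $X_v$.

We also use the standard *double commutator lemma*: if $N\trianglelefteq L$ contains an element $g$ with $gA\cap A=\emptyset$, then $N\ge[L_A,L_A]$.

### Quoted results

**(M1)** [Ma, §§4, 6] The group $\Gamma$ is finitely generated. Its commutator subgroup $\Gamma'$ is infinite, simple, and contained in every non-trivial normal subgroup.

**(M2)** For every $N$, there is a model for $\Gamma$ in which some vertex carries at least $N$ loops.

Statement (M2) is contained in the proof of Lederle's main theorem, and we recall the argument. Let $M$ be the adjacency matrix. By Matsumoto's theorem [Ma, Theorem 6.2], the isomorphism type of $\Gamma$ depends only on $\det(I-M^t)$ and on $\operatorname{coker}(I-M^t)$ together with the class of $X$. Every class is represented by a non-empty clopen set [Ma, Lemma 5.3].

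Choose $\operatorname{diag}(-1,-d_1,\dots,-d_n)$, with $n\geq 1$ and $d_i\ge0$, having the same cokernel and determinant as $I-M^t$. An extra $d_i=1$ corrects the sign if necessary. Add the first row to the others, and then add $N$ times the first column to the others. The result is $I-\widetilde M^t$, where $\widetilde M$ is a positive matrix with a diagonal entry greater than $N$.

### Elementary moves

**Lemma 2.1.** *Let $A,B$ be disjoint clopen sets with $A\cup B\ne X$.*

- *(a) For non-empty open sets $O_1,O_2$, some $g\in\Gamma$ satisfies $gA\subset O_1$ and $gB\subset O_2$.*
- *(b) Every prefix replacement extends to an element of $\Gamma'$.*
- *(c) Some $t\in\Gamma$ is the identity on $A$ and satisfies $\operatorname{diam}(t^kB)\to0$.*
- *(d) $\Gamma$ is generated by the subgroups $\Gamma_D$ with $D\neq X$ clopen.*

*Proof.* Every cylinder contains arbitrarily many disjoint cylinders of each type. Disjoint cylinders of the same type can be permuted by elements of $\Gamma$.

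(a) Choose a cylinder $C$ outside $A\cup B$ that contains neither $O_i$. One product of swaps moves $A\cup B$ into $C$. A second moves the images of $A$ and $B$ into $O_1\setminus C$ and $O_2\setminus C$.

(b) Given $a,b$, choose disjoint cylinders $C_c,C_{c'}$ of their type outside $C_a\cup C_b$. Compose a $3$-cycle taking $a$ to $c$ with one taking $c$ to $b$. Both are commutators.

(c) Assume $B\neq\emptyset$. Choose $C_a$ outside $A\cup B$, and $g\in\Gamma_{B\cup C_a}$ with $gB\subset C_a$. Let $q$ be a non-trivial closed path at $\tau(a)$. As in (b), with $C_c,C_{c'}\subset B$, extend $a\to aq$ to $t_0\in\Gamma_{X\setminus A}$. Take $t=g^{-1}t_0g$.

(d) An element $g\ne1$ restricts to a prefix replacement between two disjoint cylinders. If $\iota$ swaps these cylinders, then $\iota$ and $\iota g$ each fix a cylinder pointwise. ∎

### Pattern groups

Call a compact group $U\le\operatorname{Homeo}(X)$ *admissible* if $\Gamma$ commensurates $U$ and $\Gamma\cap U$ is dense in $U$. For $\gamma\in\Gamma$, the subgroup $U\cap\gamma U\gamma^{-1}$ is then open in $U$, so $U\gamma\subset\Gamma U$. Thus $G_U:=\Gamma U$ is a group. It has a unique group topology in which $U$ is a compact open subgroup, and it is a completion of $\Gamma$. Replacing $U$ by an open subgroup does not change $G_U$.

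A *branching system* is a family of compact groups $R_v\le\operatorname{Homeo}(X_v)$, indexed by the vertices of $E$, such that
$$R_v^+:=\prod_{e\text{ leaving }v}e*R_{\tau(e)}$$
is a subgroup of finite index $d_v$ in $R_v$. For a cut $\mathcal P$ put $R^{\mathcal P}=\prod_{a\in\mathcal P}a*R_{\tau(a)}$. Write $R$ for this group when $\mathcal P$ is the set of roots.

Every cut arises from the roots by repeatedly replacing a word by its children, so $[R:R^{\mathcal P}]$ is a product of numbers $d_v$. If $\mathcal P$ is adapted to $\gamma$, then $\gamma R^{\mathcal P}\gamma^{-1}=R^{\gamma\mathcal P}$. Hence $\Gamma$ commensurates $R$.

**Definition 2.2.** A *pattern* on a model for $\Gamma$ is a family of finite groups $S_v\le\Gamma[v]\cap\operatorname{Aut}(T_v)$ such that the groups
$$R_v=\overline{\langle\, q*S_{\tau(q)}: q\in T_v\,\rangle}\tag{1}$$
form a branching system. Then $R$ is admissible, and $G_R$ is the associated *pattern group*.

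Explicitly, $G_R$ consists of the homeomorphisms given on some cut by $ax\mapsto b_a\,r_a(x)$, with $\tau(b_a)=\tau(a)$ and $r_a\in R_{\tau(a)}$. These are almost automorphisms of the tree obtained by joining the roots of $T$ to a new vertex. Lederle's groups arise when each $S_v$ only permutes parallel edges leaving $v$. For the analogous construction from regular branch groups, see [LB].

## 3. Many completions

We complete one commensurated subgroup along many different filters of finite-index subgroups; see [RW] for this general procedure. The resulting kernels resemble the congruence kernels of branch groups [BSZ].

### The construction

Fix $p\in P$, and put
$$F_0=\mathbb Z\Big/\Big(\prod_{\ell\in P}\ell\Big)\mathbb Z,\qquad F_1=\mathbb F_p,\qquad F_2=\mathbb F_p^2,\qquad F=F_0\times F_1\times F_2 .$$
By (M2), we may assume that some vertex $v$ carries disjoint sets of loops $L_0,L_1,L_2$ with $|L_i|=|F_i|$. Let $F_i$ act regularly on $L_i$ and trivially on all other edges.

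Let $U$ be the group of automorphisms $u$ of $T$ that fix the roots and satisfy $u(ae)=u(a)\,u[a](e)$. Here the *label* $u[a]$ is an arbitrary element of $F$ if $\tau(a)=v$, and is trivial otherwise. We have $(uu')[a]=u[u'a]\,u'[a]$. The group $U$ is pro-$P$ with local prime content $P$.

Let $\Delta=\Gamma\cap U$. This is the dense subgroup of elements with finitely many non-trivial labels. For a cut $\mathcal P$, let $\Delta^{\mathcal P}$ be the finite-index subgroup of $\Delta$ whose labels are trivial at all proper prefixes of words in $\mathcal P$.

For $s\in\{1,2\}^{\mathbb N}$, define sets of paths
$$L(s,k)=L_{s_1}\cdots L_{s_k},\qquad Y_s=L_{s_1}L_{s_2}\cdots\subset X_v .$$
Let $\sigma$ be the shift on $\{1,2\}^{\mathbb N}$, and let $\beta\colon F\to F_1$ be the projection. For $g\in\Delta$ and a word $a$ of type $v$, define the finite sum
$$\mu_g(a,s)=\sum_{k\ge0}\ \sum_{q\in L(s,k)}\beta(g[aq])\in\mathbb F_p .$$
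Every $h\in U$ maps $aL(s,k)$ onto $(ha)L(s,k)$. This gives (2) below, and (3) is immediate from the definition:
$$\mu_{gh}(a,s)=\mu_g(ha,s)+\mu_h(a,s),\tag{2}$$
$$\mu_g(a,s)=\beta(g[a])+\sum_{e\in L_{s_1}}\mu_g(ae,\sigma s).\tag{3}$$
If $\mathcal P$ is adapted to $\gamma$, then $\gamma\Delta^{\mathcal P}\gamma^{-1}=\Delta^{\gamma\mathcal P}$. Moreover, for $g\in\Delta^{\mathcal P}$ and every word $b$ of type $v$ with a prefix in $\mathcal P$,
$$(\gamma g\gamma^{-1})[\gamma b]=g[b],\qquad \mu_{\gamma g\gamma^{-1}}(\gamma b,s)=\mu_g(b,s).\tag{4}$$

Call $s,s'$ *tail equivalent* if $\sigma^is=\sigma^js'$ for some $i,j$. There are $2^{\aleph_0}$ classes, each countable. Let $\Sigma$ be a non-empty union of classes, and let
$$I=\{\text{words of type }v\}\times\Sigma .$$
The group $U$ acts on the first coordinate. Form the profinite group $U\ltimes\mathbb F_p^I$ with product
$$(u,\mu)(u',\mu')=(uu',\ \mu\circ u'+\mu').$$
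By (2), the map $\rho(g)=(g,\mu_g)$ embeds $\Delta$ in this group. Put $W_\Sigma=\overline{\rho(\Delta)}$.

**Lemma 3.1.** *There is a completion $H_\Sigma$ of $\Gamma$ with compact open subgroup $W_\Sigma$. It has local prime content $P$, and it is second countable if $\Sigma$ is countable.*

*Proof.* The topology induced on $\Delta$ by $\rho$ has a base at the identity consisting of the subgroups
$$N(n,J)=\{g\in\Delta(n):\mu_g|_J=0\},$$
where $J\subset I$ is finite and involves only words of level at most $n$.

Given such a subgroup and $\gamma\in\Gamma$, choose an adapted cut $\mathcal P$ such that all words of $\gamma\mathcal P$ have level at least $n$. For $g\in\Delta^{\mathcal P}$, put $g'=\gamma g\gamma^{-1}\in\Delta^{\gamma\mathcal P}\le\Delta(n)$. Iterating (3) expresses each value of $\mu_{g'}$ on $J$ as a sum of values $\mu_{g'}(\gamma b,s')$ with $b\in\mathcal P$. The pairs $(b,s')$ involved form a finite set $J'\subset I$ independent of $g$. By (4),
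$$\gamma N(n',J')\gamma^{-1}\le N(n,J)\qquad\text{for large }n'.$$

Hence the subgroups $N(n,J)$ define a Hausdorff group topology on $\Gamma$ in which $\Delta$ is open. Let $H_\Sigma$ be its completion for the two-sided uniformity. The closure of $\Delta$ in $H_\Sigma$ is open, has countable index, and is isomorphic to $W_\Sigma$.

The group $W_\Sigma$ is an extension of $U$ by a pro-$p$ group, and it is metrizable if $\Sigma$ is countable. This gives the remaining assertions. ∎

### Recovering $\Sigma$ locally

Let $K_\Sigma$ be the kernel of $W_\Sigma\to U$. It is an abelian group of functions $\mu\colon I\to\mathbb F_p$. By (3) and continuity, these satisfy
$$\mu(a,s)=\sum_{e\in L_{s_1}}\mu(ae,\sigma s).\tag{5}$$
An element $(u,\nu)$ centralizes $\mu$ if and only if $\mu\circ u=\mu$.

The group $W_\Sigma$ acts on $T$ and $X$ through $U$. In the next three lemmas, $O$ is any open subgroup of $W_\Sigma$, and $O_x$ is the stabilizer in $O$ of a point $x\in X$.

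**Lemma 3.2.** *$K_\Sigma\cap O$ is the largest abelian normal subgroup of $O$.*

*Proof.* The image of $O$ in $U$ contains $U_C$ for all small cylinders $C$. So each of its non-trivial normal subgroups contains some $[U_C,U_C]$. This group is non-abelian, because $U_C$ contains iterated wreath products of $\mathbb F_p$ of arbitrary depth. ∎

**Lemma 3.3.**

- *(a) For each $s\in\Sigma$ there are a word $b$, a point $x\in bY_s$, and a non-zero $\mu\in K_\Sigma\cap O$ centralized by $O_x$.*
- *(b) If $0\ne\mu\in K_\Sigma$, then an open subgroup of the centralizer of $\mu$ in $W_\Sigma$ fixes a point of some $aY_s$ with $s\in\Sigma$.*

*Proof.* (a) Choose a finite $J\subset I$ such that $O$ contains all elements of $K_\Sigma$ vanishing on $J$. Let $b$ end in a letter of $L_0$ and be longer than all words occurring in $J$. Take $x\in bY_s$.

For $n\ge|b|$, let $g_n$ have the label $1\in F_1$ at the level $n$ prefix of $x$, and no other non-trivial label. Then $\rho(g_n)\to(1,\delta_x)$, where
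$$\delta_x(a,s')=\begin{cases}1&\text{if }x\in aY_{s'},\\0&\text{otherwise.}\end{cases}$$
So $\delta_x\in K_\Sigma$. It is non-zero at $(b,s)$, and it vanishes on $J$ by the choice of $b$. Finally, $\delta_x\circ u=\delta_{u^{-1}x}$ for $u\in U$.

(b) Choose $(a,s)$ with $\mu(a,s)\ne0$. Let $Z$ be the stabilizer of $a$ in the centralizer of $\mu$. It permutes $aL_{s_1}$ through a $p$-group and preserves the function $ae\mapsto\mu(ae,\sigma s)$. By (5), this function has non-zero sum. Non-trivial orbits contribute zero, so $Z$ fixes some $ae$ with $\mu(ae,\sigma s)\ne0$. Repeating the argument gives a point of $aY_s$ fixed by $Z$. ∎

**Lemma 3.4.** *Let $x\in aY_s$.*

- *(a) $O_x$ is not open, but every subgroup of $O$ properly containing it is open.*
- *(b) Among the subgroups of $O$ properly containing $O_x$, those comparable with all the others form a chain $O=O_0>O_1>\cdots$. A tail of the sequence $(\log_p[O_k:O_{k+1}])_k$ equals a tail of $s$.*

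*Proof.* Let $x_n$ be the level $n$ prefix of $x$, and let $O^n$ be its stabilizer in $O$. Then $\bigcap_nO^n=O_x$. Choose $n_0\ge|a|$ such that the image of $O$ contains $U(n_0)$, and let $n\ge n_0$.

The orbit $O^nx$ lies in $x_nY_{\sigma^{n-|a|}s}$. The subgroup $D_n\le O$ of elements acting trivially outside $C_{x_n}$ is transitive on this set. Hence $O^n=D_nO_x$. Also, for $j=s_{n-|a|+1}$, the group $O^n$ acts on $x_nL_j$ as the regular group $F_j$. Therefore $O^{n+1}\trianglelefteq O^n$ and
$$O^n/O^{n+1}\cong F_{s_{n-|a|+1}}.\tag{6}$$
In particular, $O_x$ has infinite index.

Suppose $O_x\le M\le O$ and $M\not\le O^n$. Some $h\in M$ has $hx\notin C_{x_n}$. Then $D_n\le O_{hx}=hO_xh^{-1}\le M$, so $O^n\le M$. This proves (a). It also shows that each $O^n$ with $n\ge n_0$ is comparable with all subgroups containing $O_x$.

Consequently, a subgroup properly containing $O_x$ either is one of the finitely many subgroups containing $O^{n_0}$, or lies between $O^{n+1}$ and $O^n$ for some $n\geq n_0$. Strictly intermediate subgroups exist only when the quotient (6) is $\mathbb F_p^2$. In that case there are $p+1$ of them, and they are pairwise incomparable. So the chain in (b) is $(O^n)_{n\ge n_0}$ up to finitely many terms. Since $|F_j|=p^j$ for $j=1,2$, (6) completes the proof. ∎

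**Proof of Theorem A(1).** Suppose $H_\Sigma$ and $H_{\Sigma'}$ are locally isomorphic. Let $\Theta\colon O\to O'$ be an isomorphism between open subgroups of $W_\Sigma$ and $W_{\Sigma'}$. Given $s\in\Sigma$, take $x$ and $\mu$ as in Lemma 3.3(a).

By Lemma 3.2, $\Theta(\mu)$ is a non-zero element of $K_{\Sigma'}$. It is centralized by $\Theta(O_x)$. By Lemma 3.3(b), an open subgroup of $\Theta(O_x)$ fixes a point $x'\in a'Y_{s'}$ with $s'\in\Sigma'$. After shrinking $O$ and $O'$, we may therefore assume that $\Theta(O_x)\le O'_{x'}$.

Since $O'_{x'}$ is not open, Lemma 3.4(a) forces $\Theta(O_x)=O'_{x'}$. By Lemma 3.4(b), the sequences $s$ and $s'$ are tail equivalent, so $s\in\Sigma'$. By symmetry, $\Sigma=\Sigma'$.

Taking for $\Sigma$ a single class, or an arbitrary non-empty union of classes, gives the two lower bounds. For the upper bounds, locally compact groups are complete, so a completion is determined by the topology it induces on $\Gamma$. A countable group has at most $2^{2^{\aleph_0}}$ topologies, and at most $2^{\aleph_0}$ second countable ones. ∎

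## 4. Many commensurated subgroups

**Proof of Theorem A(2).** Keep the notation of §3. Let $\alpha\colon F\to\mathbb F_p$ be a non-zero homomorphism that vanishes on $F_0\times F_1$. For $s\in\{1,2\}^{\mathbb N}$ and $g\in\Delta$, put
$$\psi^s_g(a)=\alpha(g[a])-\mu_g(a,s).$$
This is a finitely supported function on the words of type $v$. By (2), $\psi^s_{gh}=\psi^s_g\circ h+\psi^s_h$. Hence
$$\Lambda_s=\{g\in\Delta:\psi^s_g=0\}$$
is a subgroup, and $\psi_g^s$ depends only on the coset $\Lambda_sg$.

*The subgroup $\Lambda_s$ is commensurated.* For a cut $\mathcal P$, let $\Lambda_s^{\mathcal P}$ be the group of $g\in\Delta^{\mathcal P}$ such that $\psi^s_g$ vanishes on all words with a prefix in $\mathcal P$. The finitely many remaining words are fixed by $\Delta^{\mathcal P}$. Restricting $\psi_g^s$ to them gives a homomorphism from $\Lambda_s^{\mathcal P}$ to a finite group, with kernel $\Lambda_s\cap\Delta^{\mathcal P}$. So $\Lambda_s^{\mathcal P}$ is commensurate with $\Lambda_s$. If $\mathcal P$ is adapted to $\gamma$, then (4) gives $\gamma\Lambda_s^{\mathcal P}\gamma^{-1}=\Lambda_s^{\gamma\mathcal P}$.

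*Distinct sequences give distinct classes.* Suppose $s_k\ne s'_k$. Take any word $a$ of type $v$ and any $b\in aL(s,k)$. We define $g\in\Delta$ by its labels. The $F_0$-components are trivial. The $F_1$-component is $1$ at $b$ and $0$ elsewhere; this already determines $\mu_g$. Now choose the $F_2$-components, trivial except at prefixes of $b$, so that $\psi^s_g=0$. Then $g\in\Lambda_s$, and
$$\psi^{s'}_g(a)=\mu_g(a,s)-\mu_g(a,s')=1 .$$
Since $a$ is arbitrary and each $\psi^{s'}_g$ has finite support, the map $g\mapsto\psi^{s'}_g$ takes infinitely many values on $\Lambda_s$. So $[\Lambda_s:\Lambda_s\cap\Lambda_{s'}]=\infty$.

*The local prime content is $P$.* Every element of $\Lambda_s$ has finite order with all prime factors in $P$, so no other prime occurs. For $\ell\in P$, the elements of $\Delta$ with all labels in $\mathbb Z/\ell\le F_0$ form an infinite $\ell$-subgroup of $\Lambda_s$. Thus every finite-index subgroup of $\Lambda_s$ contains an element of order $\ell$. Being residually finite, it has a finite quotient of order divisible by $\ell$.

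This gives $2^{\aleph_0}$ classes, and a countable group has at most $2^{\aleph_0}$ subgroups. ∎

## 5. Every completion acts on the Cantor set

We now turn to Theorem B, working in an arbitrary model. For Schlichting completions of alternating full groups, the extension statement below is due to Caprace and Le Boudec [CLB]. We give a direct proof of the version we need.

We use the following observation twice.

**(†)** *If a group acts transitively on a connected locally finite graph, then so does some finitely generated subgroup.* Indeed, take elements moving a base vertex to each of its neighbours.

**Proposition 5.1.** *Let $H$ be a completion and $W\le H$ a compact open subgroup. The inclusion $\Gamma\le\operatorname{Homeo}(X)$ extends to a continuous homomorphism $\pi\colon H\to\operatorname{Homeo}(X)$. The group $U=\pi(W)$ is admissible, and $\pi$ induces an equivalence $H/\ker\pi\cong G_U$.*

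*Proof.* By (M1), $H$ is compactly generated. So $\Omega=H/W$ is the vertex set of a connected locally finite graph on which $H$ acts, a Cayley–Abels graph. The action of $\Gamma$ on $\Omega$ is transitive. It is also faithful, since the infinite simple group $\Gamma'$ cannot lie in the profinite group $W$.

*Step 1: no $\Gamma_A$ with $A\ne X$ clopen is transitive on $\Omega$.* Otherwise, by Lemma 2.1(a), every $\Gamma_B$ with $B\ne\emptyset$ is transitive. Take disjoint non-empty clopen sets $B_1,B_2,B_3$. The group $\Gamma_{B_1}\times\Gamma_{B_2}$ commutes with the transitive group $\Gamma_{B_3}$, so it acts freely. But it has the proper transitive subgroup $\Gamma_{B_1}$, a contradiction.

By (†), it follows that for each $x\in X$ the directed union $\Gamma^x=\bigcup_{A\not\ni x}\Gamma_A$ is intransitive on $\Omega$.

*Step 2: an invariant closed set.* For $\xi,\eta\in\Omega$, let
$$Z(\xi,\eta)=\{x\in X:\eta\notin\Gamma^x\xi\}.$$
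This set is closed, and it is invariant under the subgroup of $\Gamma$ fixing $\xi$ and $\eta$.

Given $x$, Step 1 and Lemma 2.1(d) provide $\xi\in\Omega$, a clopen set $A\neq X$, and $f\in\Gamma_A$ with $f\xi\notin\Gamma^x\xi$. Then $x\in Z(\xi,f\xi)\subset A$. So $X$ is covered by countably many proper subsets of the form $Z(\xi,\eta)$. By Baire's theorem, one of them has non-empty interior.

Give $\Gamma$ the topology induced from $H$. We have found an open subgroup $L\le\Gamma$ and non-empty open sets $O_1,O_2\subset X$ with $LO_1\cap O_2=\emptyset$.

*Step 3: continuity.* Let $A\ne X$ be clopen. Split $X\setminus A$ into non-empty clopen sets $B_1,B_2$. By Lemma 2.1(a), choose $g_i\in\Gamma$ with $g_iA\subset O_1$ and $g_iB_i\subset O_2$. The open subgroup $g_1^{-1}Lg_1\cap g_2^{-1}Lg_2$ then preserves $A$.

So $\Gamma\to\operatorname{Homeo}(X)$ is continuous. It extends to $H$ because Polish groups are complete for the two-sided uniformity. The group $U$ is admissible because $H$ commensurates $W$ and $\Gamma\cap W$ is dense in $W$. Finally, $H=\Gamma W$ and the map $W\to U$ is open. So $\pi\colon H\to G_U$ is a continuous open surjection. ∎

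**Lemma 5.2.** *If $U\le\operatorname{Homeo}(X)$ is compact, then $\Gamma\cap U$ is locally finite.*

*Proof.* Let $S\subset\Gamma\cap U$ be finite and symmetric. Choose a finite $U$-invariant clopen partition such that each element of $S$ agrees on each piece with a prefix replacement. The same is then true of each $g\in\langle S\rangle$.

Suppose $g$ preserves a piece $D$ and agrees there with $a\to b$. Then $D\subset C_a\cap C_b$, so one of $a,b$ is a prefix of the other. If $b=aq$ with $q$ non-trivial, then $D=g^kD\subset C_{aq^k}$ for all $k$, which is impossible. The other case is symmetric, so $a=b$. Thus $\langle S\rangle$ acts faithfully on the finite set of pieces. ∎

## 6. Commensurated compact groups branch

In this section, $U\le\operatorname{Homeo}(X)$ is compact and commensurated by $\Gamma$. Closed subgroups of finite index are open, so
$$\text{for each } g\in\Gamma,\qquad gU(n)g^{-1}\le U\quad\text{for all large } n.\tag{7}$$

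**Lemma 6.1.** *Let $A,B$ be disjoint clopen sets with $A\cup B\ne X$. For large $n$, every $u\in U(n)$ supported in $A\cup B$ satisfies $u_A\in U$.*

*Proof.* Take $t$ from Lemma 2.1(c), and $N$ with $tU(N)t^{-1}\le U$. Choose $k_0$ such that $t^kB$ lies in a single cylinder of level $N$ for each $k\ge k_0$. Let $n\ge N$ be so large that $U(n)$ preserves $A$, $B$, and all the sets $t^{-k}C$ with $0\le k<k_0$ and $C$ a cylinder of level $N$.

For $u$ as in the statement, put
$$u_k=t^kut^{-k}=u_A\cdot t^ku_Bt^{-k}.$$
Each $u_k$ preserves all cylinders of level $N$. For $k<k_0$ this holds by the choice of $n$. For $k\ge k_0$ it holds for each of the two factors. By induction, $u_k\in U(N)$ for all $k\geq 0$. Since $u_k\to u_A$ and $U$ is closed, $u_A\in U$. ∎

**Proposition 6.2.** *There is a branching system $(R_v)$ such that $R$ is an open subgroup of $U$. If $U$ is admissible, then there are finite groups $S_v\le\Gamma[v]\cap R_v$ for which (1) holds.*

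*Proof.* *Construction.* For a word $a$, define the compact group
$$Q_a=\{h\in\operatorname{Homeo}(X_{\tau(a)}):a*h\in U\}.$$
If $\tau(a)=\tau(b)$, then Lemma 2.1(b) and (7) give $Q_a(m)=Q_b(m)$ for large $m$.

Fix a word $a_v$ of each type $v$. Call a word *basic* if it is a root or a child of some $a_v$. Choose $m$ so large that:

- $Q_b(m)=Q_{a_{\tau(b)}}(m)$ for every basic word $b$;
- $h|_e\in Q_{a_ve}$ whenever $h\in Q_{a_v}(m+1)$ and $e$ leaves $v$.

The second condition can be met by Lemma 6.1. Put $R_v=Q_{a_v}(m)$. The two conditions give
$$Q_{a_v}(m+1)=\prod_e e*Q_{a_ve}(m)=R_v^+ .$$
So $(R_v)$ is a branching system. The first condition, applied to the roots, gives $R\le U$.

*Claim: if $a,b$ have type $v$, then $R_v\,u|_a=R_v\,u|_b$ for all $u\in U$ close enough to $1$.*

Passing through a third word, we may assume that $C_a\cap C_b=\emptyset$. Let $\iota$ swap these cylinders, and put $c=\iota u\iota u^{-1}$. For $u$ close to $1$, the element $c$ lies in $U$ by (7), is close to $1$, and is supported in $C_a\cup C_b$. By Lemma 6.1,
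$$c|_a=u|_b\,(u|_a)^{-1}$$
lies in $Q_a$. It is close to $1$, and $Q_a$ agrees with $R_v$ near $1$. This proves the claim.

*$R$ is open in $U$.* Let $u\in U$ be close enough to $1$ that the claim applies to all pairs $(b,a_{\tau(b)})$ with $b$ basic. Put $h_v=u|_{a_v}$. Then
$$h_v=\prod_e e*(u|_{a_ve})\in R_v\prod_e e*h_{\tau(e)} .$$
Since $q*R_{\tau(q)}\le R_v$ for all $q\in T_v$, iteration gives
$$h_v\in R_v\prod_{q\in T_v,\ |q|=k}q*h_{\tau(q)}\qquad\text{for every }k.$$
The last product preserves all cylinders of level $k$, so it tends to $1$ as $k\to\infty$. As $R_v$ is closed, $h_v\in R_v$. The claim for the roots now gives $u\in R$.

*Finite data.* Suppose $U$ is admissible. For a cut $\mathcal P$ containing $a_v$, the group $\Gamma\cap R^{\mathcal P}$ is dense in the open subgroup $R^{\mathcal P}$. Restricting to $C_{a_v}$ shows that $\Gamma[v]\cap R_v$ is dense in $R_v$. It is locally finite by Lemma 5.2. So it has a finite subgroup $S_v$ with $R_v=S_vR_v^+$. By induction,
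$$R_v=\langle q*S_{\tau(q)}:|q|<k\rangle\prod_{|q|=k}q*R_{\tau(q)} .$$
Letting $k\to\infty$ gives (1). ∎

## 7. An invariant tree

The group $U$ need not permute the cylinders of the given model. We now construct a model in which it does.

**Proposition 7.1.** *If $U$ is admissible, then there is a model for $\Gamma$, with the same action on $X$, whose forest of words is preserved by $U$.*

The proof minimizes crossing numbers, as in the work of Dunwoody and Krön [DK, Kr]. The lexicographic weight is in the spirit of Bergman [Be].

### Local functions and shapes

In this section, "set" means non-empty clopen set. A family of sets is *null* if, for each $\varepsilon>0$, only finitely many members have diameter at least $\varepsilon$. A function $f$ on sets is *local* if, for each $g\in\Gamma$, we have $f(gA)=f(A)$ for all $A$ of sufficiently small diameter. A family is *local* if its indicator function is local. The family $\mathcal C_0$ of all cylinders is null and local.

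**Lemma 7.2.** *Let $f$ be local.*

- *(a) There is $m$ such that $f(aD)=f(bD)$ whenever $a,b$ have the same type $v$ and $D\subset X_v$ lies in a cylinder of level $m$.*
- *(b) $f$ takes finitely many values on each null local family.*

*Proof.* (a) Use the words $a_v$ and the basic words of §6. By Lemma 2.1(b), some $m$ works for the finitely many pairs $(b,a_{\tau(b)})$ with $b$ basic. We show by induction on $|a|$ that $f(aD)=f(a_{\tau(a)}D)$ for all $D$ lying in a cylinder of level $m$. This holds for roots. If $a=a'e$ with $\tau(a')=v$, then
$$f(a'eD)=f(a_veD)=f(a_{\tau(e)}D).$$

(b) Let $\mathcal F$ be null and local. Choose $m$ as in (a) for both $f$ and the indicator of $\mathcal F$. A set $A$ lying in a cylinder of level $m$ can be written uniquely as $A=aD$, where $D\subset X_{\tau(a)}$ lies in a cylinder of level $m$ but in none of level $m+1$. Call $D$ the *shape* of $A$.

All but finitely many members of $\mathcal F$ have a shape. If $aD\in\mathcal F$ has shape $D$ and $\tau(a)=v$, then $a_vD\in\mathcal F$. This set lies in no cylinder of level $|a_v|+m+1$. Since $\mathcal F$ is null, only finitely many shapes occur. By (a), $f(A)$ depends only on the shape of $A$. ∎

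### Crossing numbers

Sets $A,B$ *cross* if $A\cap B$, $A\setminus B$ and $B\setminus A$ are all non-empty. For a null family $\mathcal F$, let $\kappa_{\mathcal F}(A)$ be the number of members crossing $A$. This is finite, since such members meet both $A$ and its complement.

A fixed clopen set contains or misses every sufficiently small set. Hence:

**(‡)** *The members of a null family that cross $A$ are uniformly small when $A$ is small.*

In particular, $\kappa_{\mathcal F}$ is local whenever $\mathcal F$ is null and local.

**Lemma 7.3** (cf. [Kr, Lemma 3.1]). *If $A,B$ cross and $\kappa=\kappa_{\mathcal F}$, then*
$$\kappa(A\cap B)+\kappa(A\cup B)\le\kappa(A)+\kappa(B),\qquad \kappa(A\setminus B)+\kappa(B\setminus A)\le\kappa(A)+\kappa(B).$$
*Both inequalities are strict if $A\in\mathcal F$.*

*Proof.* Adjoin an extra point to $X$ and regard sets as bipartitions. Two bipartitions cross exactly when all four *corners*, the intersections of a side of one with a side of the other, are non-empty. Each left-hand side above involves two opposite corners of $A,B$.

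If $D$ crosses two opposite corners, then it splits both sides of $A$ and both sides of $B$. So it crosses both $A$ and $B$.

If $D$ crosses neither $A$ nor $B$, then a side $A'$ of $A$ and a side $B'$ of $B$ each lie in a side of $D$. They lie in the same side, since $A'\cap B'\ne\emptyset$. The other side of $D$ then lies in a single corner, so $D$ crosses no corner.

Summing over $D\in\mathcal F$ gives the inequalities. Finally, $A$ crosses $B$ but crosses no corner, which gives strictness. ∎

### Proof of Proposition 7.1

*Step 1: the family $\mathcal C=U\mathcal C_0$ is null and local.* It is null because $U$ is equicontinuous and has finite orbits on sets.

Write $\approx$ for equality of families up to finitely many members. Then $g\mathcal C_0\approx\mathcal C_0$ for $g\in\Gamma$. If $U_1\le U$ is open, then by density $U$ is a finite union of cosets $U_1\gamma_i$ with $\gamma_i\in\Gamma$. Since orbits are finite, it follows that $\mathcal C\approx U_1\mathcal C_0$.

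For $g\in\Gamma$, apply this to $U_1=U\cap g^{-1}Ug$ and to $gU_1g^{-1}$:
$$g\mathcal C\approx gU_1\mathcal C_0=(gU_1g^{-1})\,g\mathcal C_0\approx(gU_1g^{-1})\,\mathcal C_0\approx\mathcal C .$$
So $\mathcal C$ is local.

*Step 2: a weight.* By Lemma 7.2(b), $\kappa_{\mathcal C}$ has a maximum $k$ on $\mathcal C_0$. Put
$$\mathcal A=\{A:\kappa_{\mathcal C}(A)\le k\}.$$
This family is $U$-invariant and local, and it contains all cylinders.

It is also null. Given $n$, choose $N$ such that the prefixes of levels $n,\dots,N$ of any word of level $N$ define more than $k$ distinct cylinders. Suppose $A\in\mathcal A$ lies in no cylinder of level $n$. If a cylinder of level $N$ met both $A$ and its complement, then all the corresponding prefix cylinders would cross $A$, which is impossible. So $A$ is a union of cylinders of level $N$, and there are finitely many such sets.

Define
$$\omega(A)=(\kappa_{\mathcal C}(A),\kappa_{\mathcal A}(A))\in\mathbb Z^2,$$
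with the lexicographic order. This function is $U$-invariant and local, and it takes finitely many values on $\mathcal A$. For crossing $A,B\in\mathcal A$, Lemma 7.3 gives
$$\omega(A\cap B)+\omega(A\cup B)<\omega(A)+\omega(B),\qquad \omega(A\setminus B)+\omega(B\setminus A)<\omega(A)+\omega(B).\tag{8}$$

*Step 3: a nested base.* Call $A\in\mathcal A$ *good at $x\in A$* if, for every $B\in\mathcal A$ crossing $A$, each of the sets $A\cap B$, $A\setminus B$, $A\cup B$ that contains $x$ has weight at least $\omega(A)$. Let $\mathcal B$ be the family of sets that are good at some point. It is $U$-invariant and null, and it is local by (‡).

No two members of $\mathcal B$ cross. Indeed, suppose that $A$ is good at $x$, that $B$ is good at $y$, and that they cross.

- If $x\in B$, then $\omega(A\cap B)\ge\omega(A)$ and $\omega(A\cup B)\ge\omega(B)$.
- If $y\in A$, the same holds with $A$ and $B$ exchanged.
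- Otherwise, $\omega(A\setminus B)\ge\omega(A)$ and $\omega(B\setminus A)\ge\omega(B)$.

Each case contradicts (8).

The family $\mathcal B$ is a base of $X$. To see this, fix $x$. Let $\omega_0$ be the least weight taken by infinitely many members of $\mathcal A$ containing $x$. Every sufficiently small set containing $x$ has weight at least $\omega_0$. For members of $\mathcal A$ this follows from minimality, since only finitely many weights occur on $\mathcal A$. For other sets it follows from the first coordinate of $\omega$. By (‡), every sufficiently small $A\in\mathcal A$ with $x\in A$ and $\omega(A)=\omega_0$ is good at $x$. There are arbitrarily small such sets.

*Step 4: the new model.* Apply Lemma 7.2 and its proof to the indicator of $\mathcal B$. This gives an integer $m$ and finitely many shapes. Let $\mathcal B^*$ consist of the members of $\mathcal B$ all of whose $U$-translates lie in cylinders of level $m$. This family is $U$-invariant, cofinite in $\mathcal B$, and closed under passing to smaller members of $\mathcal B$.

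Since $\mathcal B^*$ is a null base without crossings, its maximal members form a finite partition of $X$. Likewise, each member is partitioned by the maximal members properly contained in it. These *children* are finite in number, and there are at least two. Thus $\mathcal B^*$ is a locally finite forest with boundary $X$, and $U$ acts on it by automorphisms.

Suppose $aD,bD\in\mathcal B^*$ both have shape $D$. By Lemma 7.2(a), the map $aD'\mapsto bD'$ is a bijection between their descendants. It preserves inclusion and shapes.

We can therefore define a finite graph $E^*$ as follows. Its vertices are the shapes of members of $\mathcal B^*$. The edges leaving $D$ are the sets $D'\subset D$ for which $aD'$ is a child of $aD$. Such an edge ends at the shape of $aD'$. None of this depends on $a$.

If $D\subset X_v$ is a vertex of $E^*$, then $bD\in\mathcal B^*$ for all sufficiently long words $b$ of type $v$. So every member has descendants of every shape, and $E^*$ is strongly connected. Its out-degrees are at least two. Taking the maximal members of $\mathcal B^*$ as roots, we obtain a model whose forest of words is $\mathcal B^*$.

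The prefix replacements of this model are the maps $aD\to bD$ above. They are restrictions of old prefix replacements. Conversely, an old prefix replacement restricts to a new one on every sufficiently small member of $\mathcal B^*$ in its domain. So the two models define the same group $\Gamma$. ∎

## 8. Proof of Theorem B

**Lemma 8.1.** *Let $U$ be admissible. Every non-trivial normal subgroup $N$ of $G_U$ is open and contains the commutator subgroup of $G_U$. Moreover, $N$ contains an element lying in no compact subgroup.*

*Proof.* By the double commutator lemma, $N\cap\Gamma\ne1$. So $N\ge\Gamma'$ by (M1). Take $(R_v)$ from Proposition 6.2. By Lemma 2.1(b),
$$a*h\equiv b*h\pmod N\qquad\text{whenever }\tau(a)=\tau(b)=v\text{ and } h\in R_v .\tag{9}$$

Choose closed paths $q,q'$ at $v$ with disjoint cylinders. For $h\in R_v$, the product
$$\hat h=\prod_{k\ge0}(q^kq')*h$$
converges in $R_v$. For any word $a$ of type $v$, it satisfies
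$$a*\hat h=(aq'*h)\,(aq*\hat h).$$
Applying (9) to $\hat h$ gives $aq'*h\in N$. Applying (9) to $h$ then gives $b*h\in N$ for every word $b$ of type $v$. Thus $R\le N$, so $N$ is open and $G_U/N$ is a quotient of $\Gamma/\Gamma'$.

Finally, by Lemma 2.1(b), some element of $\Gamma'$ maps a cylinder properly into itself. It has an infinite orbit on clopen sets, so it lies in no compact subgroup. ∎

This proves **part 2** of Theorem B. For the other parts, let $H$ be a completion, and let $W,\pi,U$ be as in Proposition 5.1.

**Part 1.** We first show that $\ker\pi=\operatorname{Rad}(H)$. Let $L$ be a compactly generated subgroup with $W\le L\le\pi^{-1}(U)$. The dense subgroup $\Gamma\cap L$ acts transitively on a Cayley–Abels graph with vertex set $L/W$. It is locally finite by Lemma 5.2. By (†), $L/W$ is finite, so $L$ is compact. Hence $\pi^{-1}(U)$ and its closed subgroup $\ker\pi$ are locally elliptic. Conversely, by Lemma 8.1, every closed normal locally elliptic subgroup of $H$ has trivial image in $G_U$.

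So $H/\operatorname{Rad}(H)\cong G_U$. Pass to the model given by Proposition 7.1, and apply Proposition 6.2 in that model. Since $a_v*R_v\le U$, each $R_v$ consists of automorphisms of $T_v$. Thus $(S_v)$ is a pattern, and $G_U=G_R$ is its pattern group.

**Part 3.** Fix one model for $\Gamma$. A pattern group, on any model, is a completion with trivial radical. By the above, it is equivalent to $G_U$ for some admissible $U$ in the fixed model. By Proposition 6.2, $G_U=G_R$ is determined by finitely many finite subgroups $S_v$ of the countable groups $\Gamma[v]$. So there are at most $\aleph_0$ pattern groups up to equivalence. Lederle's theorem provides infinitely many.

**Part 4.** Take $R\le U$ from Proposition 6.2. Let $P$ be the finite set of primes dividing $[U:R]\prod_vd_v$. The subgroups $R^{\mathcal P}$ form a base of identity neighbourhoods in $U$, and their indices involve only primes in $P$. So $U$ is pro-$P$.

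By Lemma 5.2, every element of $\Gamma\cap W\le\Gamma\cap U$ therefore has finite order with all prime factors in $P$. Every finite continuous quotient of $W$ is a quotient of $\Gamma\cap W$. Hence $W$ is pro-$P$, and the local prime content of $H$ lies in $P$. ∎

**Proof of Corollary C.** If $H$ is topologically simple, then $\ker\pi=1$, so $H$ is a pattern group. Conversely, a non-trivial normal subgroup of a pattern group is open and contains the dense subgroup $\Gamma'=\Gamma$. So it is the whole group. ∎

**Remark.** Both compact and non-compact radicals occur. For the groups of §3 we have $\pi^{-1}(U)=\overline\Delta=W_\Sigma$. So $\operatorname{Rad}(H_\Sigma)=K_\Sigma$, which is compact, abelian and non-trivial.

In general, if $\operatorname{Rad}(H)$ is compact, then $\Gamma\cap W$ has finite index in $\Gamma\cap U$. By Proposition 6.2, this leaves only countably many commensurability classes for $\Gamma\cap W$. So for all but countably many $s$, the Schlichting completion of $\Gamma$ with respect to $\Lambda_s$ has non-compact radical.

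**Example 8.2 (depth one does not suffice).** Let $V$ act on $\{0,1\}^{\mathbb N}$, and let $f$ flip the second digit. For $S=\langle f\rangle$, the group $R$ given by (1) consists of the binary tree automorphisms with trivial label at the root and equal labels at siblings. It contains $R\times R$ with index $2$. So $S$ is a pattern, and $G=VR$ is a simple completion of $V$.

Let $W\le G$ be any compact open subgroup, and choose $n\geq 1$ with $W(n)=R(n)$. Let $D$ be a non-empty clopen subset of a cylinder of level $n$. Let $m\ge n$ be minimal such that $D$ is a union of cylinders of level $m$. For some $q$ of length $m-1$, exactly one of $C_{q0},C_{q1}$ lies in $D$. Then $u=q*f\in W$ preserves $D$. The element $u_D$ preserves all cylinders of level $n$, but it has different labels at $q0$ and $q1$. Hence $u_D\notin W$.

In Lederle's groups, by contrast, the defining compact open subgroup contains $u_D$ whenever it contains $u$ and $D$ is a cylinder preserved by $u$. Isomorphisms between the groups of two models are induced by homeomorphisms [Ma, §3]. By density, an equivalence between pattern groups is therefore also induced by a homeomorphism. So $G$ is not equivalent to any of Lederle's completions, on any model.
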